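# Short proofs of Warnaar's refined q-trinomial transformations and positivity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warnaar's paper *The generalized Borwein conjecture II* names two groups of main results: two transformations for refined $q$-trinomial coefficients, and three families of cases of Bressoud's positivity conjecture. We prove all of them from the $q$-Pascal rule, the $q$-binomial theorem and the $q$-Vandermonde sum. The first transformation follows from one recurrence and a comparison of centres of symmetry. The second, described there as independent, is the first evaluated at a negative integer. The positivity theorems need no trinomials.

## 1. Results

Put $(x)_n=\prod_{i=0}^{n-1}(1-xq^i)$. Let ${n\brack k}=(q)_n/((q)_k(q)_{n-k})$ for integers $0\le k\le n$, and let ${n\brack k}=0$ otherwise. Theorem numbers from [W2] refer to its arXiv version.

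### The transformations

Let $\sum_{L,a}$ denote the sum over integers $n,r,s\ge0$ with $n+r+s=L$ and $s-r=a$. In this notation Warnaar's refined $q$-trinomial coefficients are

$$
\begin{aligned}
\mathcal T(L,M,a,b)&=\sum\nolimits_{L,a}q^{n^2/2}{M\brack n}{M+b+r\brack r}{M-b+s\brack s},\\
\mathcal S(L,M,a,b)&=\sum\nolimits_{L,a}q^{rs}{M+n\brack n}{M-a+b\brack r}{M+a-b\brack s}.
\end{aligned}
$$

Exchanging $r$ and $s$ shows that both are invariant under $(a,b)\mapsto(-a,-b)$.

**Theorem 1** ([W2, Theorems 2.1 and 2.2]). *Let $L,M,a,b$ be integers with $ab\ge0$. Then*

$$
\sum_{i=0}^M q^{i^2/2}{L+M-i\brack L}\mathcal T(L-i,i,a,b)=q^{b^2/2}\,\mathcal T(L,M,a+b,b).\tag{1}
$$

*Suppose also that $|a|\le M$ in case $|b|\le M$ and $|a+b|\le L$. Then*

$$
\sum_{i=0}^M q^{i^2/2}{L+M-i\brack L}\mathcal T(i,L-i,b,a)=q^{b^2/2}\,\mathcal S(L,M,a+b,b).\tag{2}
$$

### The positivity theorems

Bressoud's conjecture [Br] concerns the polynomials

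$$
G(N,M;\alpha,\beta,K)=\sum_{j\in\mathbb Z}(-1)^jq^{Kj((\alpha+\beta)j+\alpha-\beta)/2}{N+M\brack N-Kj}.
$$

For a Laurent polynomial $P$, write $P\ge0$ if its coefficients are nonnegative.

**Theorem 2** ([W2, Theorems 1.4–1.6]). *Let $K\ge1$ and $e\ge0$ be integers, and let $\mu=\sum_{l=0}^{e-1}c_l4^l$ with every $c_l\in\{1,2\}$. Then*

$$
G\Bigl(M,M;\frac{\alpha+\mu K}{2^e},\frac{\beta+\mu K}{2^e},2^eK\Bigr)\ge0\qquad(M\ge0)
$$

*in each of the following cases:*

- (i) *$\alpha,\beta\in\{0,\dots,K\}$ and $1\le\alpha+\beta\le2K-1$;*
- (ii) *$\alpha=(K-1)/2$ and $\beta=(K+1)/2$;*
- (iii) *$\alpha$ is an integer coprime to $K$, $0<\alpha<K$, and $\beta=\alpha+1/K$.*

Warnaar indexes these results by integers $a_0\ge0$, $a_1,\dots,a_{n-1}\ge1$ and $a_n\ge2-\delta_{n,0}$. He sets $d=a_0+\dots+a_n$ and

$$
\mu=\tfrac23(4^{d-1}-1)-\sum_{i=1}^n4^{a_i+\dots+a_n-2}.
$$

The first term is $22\cdots2$ in base 4, with $e=d-1$ digits. The exponents in the sum are distinct and lie in $[0,e-1]$, so $\mu$ has the form above. Thus (i) and (ii) are his Theorems 1.4 and 1.5. Case (iii), with $K=a$ and $\alpha=b-\mu a$, is his Theorem 1.6.

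**A necessary correction.** Bressoud's hypothesis $1\le\alpha+\beta\le2K-1$ is omitted from Theorems 1.1 and 1.4 of [W2]. It excludes only $\alpha=\beta=0$ and $\alpha=\beta=K$, and it cannot be dropped. For every $K$, both

$$
G(K,K;0,0,K)={2K\brack K}-2\quad\text{and}\quad G(K,K;K,K,K)={2K\brack K}-2q^{K^2}
$$

have a negative coefficient. The proof in [W2] starts from the case $e=0$, so it does not apply to these two pairs for any $e$.

### Previous proofs

Schilling and Warnaar [SW] proved a multiple-sum identity containing (1) for $|a-2b|\le L$, by repeated use of Sears' ${}_4\phi_3$ transformation. In [W2], (1) and (2) are proved separately. Each proof passes to modified $q$-binomial coefficients, reindexes a double sum, applies Sears' transformation, reindexes again, and applies the $q$-Saalschütz sum. I know of no simpler proofs in the literature.

For Theorem 2, Warnaar obtains a doubling formula as a limit of (2) and iterates it along a binary tree. He quotes the three cases with $e=0$: (i) from Andrews et al. [A+], (ii) from Ismail, Kim and Stanton [IKS], and (iii) from [W1].

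Later work gives further positivity-preserving transformations [BW, Be] and applies them to other cases of Bressoud's conjecture [BD]. Wang [Wa] proved Borwein's original conjecture analytically.

### What is new

The theorems are Warnaar's. The contribution here is the following set of proofs.

1. We prove (1) by a recurrence, without Sears' transformation or the $q$-Saalschütz sum. The same argument proves the Burge transform (§3).
2. We show that (2) is (1) under $M\mapsto-M-1$, so it needs no second summation argument (§4).
3. We reduce Theorem 2 to $e=0$ by two applications of $q$-Vandermonde, without Theorem 1 and without limits (§5).

Sections 3–5 replace the corresponding proofs in [W2]. Section 6 also proves the three cases that [W2] only quotes, by shortened forms of known arguments. No positivity theorem for $G$ is assumed.

## 2. Tools

We use only the following facts [An, Chapter 3]. For $m,n\ge0$,

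$$
{m+n\brack m}\ge0,\qquad {m+n\brack m}_{1/q}=q^{-mn}{m+n\brack m}.\tag{3}
$$

The $q$-Pascal rule is

$$
{n\brack k}={n-1\brack k-1}+q^k{n-1\brack k}\qquad(n\ge1,\ k\in\mathbb Z).\tag{4}
$$

The $q$-binomial theorem states that, for $m\ge0$,

$$
(-x)_m=\sum_{n\ge0}q^{n(n-1)/2}{m\brack n}x^n,\qquad \frac1{(x)_{m+1}}=\sum_{r\ge0}{m+r\brack r}x^r.\tag{5}
$$

The $q$-Vandermonde sum is

$$
{A+B\brack C}=\sum_{l+m=C}q^{(A-l)m}{A\brack l}{B\brack m}\qquad(A,B\ge0,\ C\in\mathbb Z).\tag{6}
$$

## 3. The first transformation

Let $\varepsilon\in\{0,1\}$ and $h=2-\varepsilon$. Define $\mathcal T_\varepsilon$ by inserting the factor $\varepsilon^n$ in the sum defining $\mathcal T$, with $0^0=1$. It vanishes unless $|a|\le L$ and $|b|\le M$.

**Proposition 3.** *For integers $L,M,a,b$ with $ab\ge0$,*

$$
\sum_{i=0}^Mq^{hi^2/2}{L+M-i\brack L}\mathcal T_\varepsilon(L-hi,i,a,b)=q^{hb^2/2}\,\mathcal T_\varepsilon(L,M,a+hb,b).\tag{7}
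$$

The case $\varepsilon=h=1$ is (1). The case $\varepsilon=0$ is Burge's transform [Bu], which we use only in §6.3.

*Proof.* By symmetry assume $a,b\ge0$. Fix $b$ and write $T(L,M,a)=\mathcal T_\varepsilon(L,M,a,b)$. Let $\Lambda(L,M,a)$ be the left side of (7).

**Step 1: a recurrence.** For $a\ge1$ and all $L,M$, the array $X=T$ satisfies

$$
\begin{aligned}
&X(L,M,a)-q^{M+b}X(L-1,M,a+1)-q^{M-b}X(L-1,M,a-1)+q^{2M}X(L-2,M,a)\\
&\qquad=X(L,M-1,a)+\varepsilon q^{M-1/2}X(L-1,M-1,a).
\end{aligned}\tag{R}
$$

Indeed, for $M\ge b$, (5) gives

$$
F_M:=\sum_{L\ge0}\sum_{a\in\mathbb Z}T(L,M,a)\,t^Lz^a=\frac{(-\varepsilon q^{1/2}t)_M}{(t/z)_{M+b+1}\,(tz)_{M-b+1}}.
$$

For $M>b$, (R) is the coefficient of $t^Lz^a$ in the evident identity

$$
(1-q^{M+b}t/z)(1-q^{M-b}tz)\,F_M=(1+\varepsilon q^{M-1/2}t)\,F_{M-1}.
$$

For $M=b$, the product on the left is $(-\varepsilon q^{1/2}t)_b/(t/z)_{2b}$. This contains no positive power of $z$, so both sides of (R) vanish. For $M<b$, every term of (R) vanishes.

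The coefficients of (R) do not involve $a$. Hence the right side of (7) also satisfies (R) for $a\ge1$.

**Step 2: $\Lambda$ satisfies (R) for $a,L\ge1$.** Put

$$
w_{L,a}(y)=\sum_{i\ge0}q^{hi^2/2}\,T(L-hi,i,a)\,y^i.
$$

By (5), for $L\ge-1$,

$$
f_{L,a}(y):=\sum_M\Lambda(L,M,a)\,y^M=\frac{w_{L,a}(y)}{(y)_{L+1}}.
$$

Take (R) for $T$ at $(L-hi,i,a)$, multiply by $q^{hi^2/2}y^i$, and sum over $i$. This gives

$$
\begin{aligned}
&w_{L,a}(y)-q^bw_{L-1,a+1}(qy)-q^{-b}w_{L-1,a-1}(qy)+w_{L-2,a}(q^2y)\\
&\qquad=q^{h/2}y\,w_{L-h,a}(q^hy)+\varepsilon q^{(h+1)/2}y\,w_{L-h-1,a}(q^{h+1}y)\\
&\qquad=\varepsilon q^{1/2}y\,w_{L-1,a}(qy)+qy\,w_{L-2,a}(q^2y).
\end{aligned}
$$

The last equality holds for both $(\varepsilon,h)=(1,1)$ and $(0,2)$. Move the final term to the left and divide by

$$
(qy)_L=\frac{(y)_{L+1}}{1-y}=(1-qy)\,(q^2y)_{L-1}.
$$

The result is

$$
(1-y)f_{L,a}(y)-q^bf_{L-1,a+1}(qy)-q^{-b}f_{L-1,a-1}(qy)+f_{L-2,a}(q^2y)=\varepsilon q^{1/2}y\,f_{L-1,a}(qy).
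$$

Its coefficient of $y^M$ is (R) for $\Lambda$.

**Step 3: symmetry.** Say that a Laurent polynomial $P$ in $q^{1/2}$ has *weight* $\omega$ if $P(q)=q^\omega P(1/q)$. Weights add under multiplication, and a nonzero $P$ has at most one weight. The monomial $q^c$ has weight $2c$, and ${m+n\brack m}$ has weight $mn$ by (3).

Each summand of $T(L,M,a)$ therefore has weight

$$
n^2+n(M-n)+r(M+b)+s(M-b)=LM-ab.
$$

So the $i$-th term on the left of (7) has weight $hi^2+L(M-i)+(L-hi)i-ab$, and the right side has weight $hb^2+LM-(a+hb)b$. Both numbers equal $LM-ab$. Hence the difference $D(L,M,a)$ of the two sides of (7) has weight $LM-ab$.

**Step 4: no least counterexample.** Clearly $D=0$ if $L<a$ or $M<b$. If $M=b$, only $i=b$ contributes, and (7) reduces to $T(L-hb,b,a)=T(L,b,a+hb)$. This holds because, for $a\ge0$,

$$
T(L,b,a)=\sum_{\substack{n,r\ge0\\ n+2r=L-a}}\varepsilon^nq^{n^2/2}{b\brack n}{2b+r\brack r}
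$$

depends only on $L-a$.

Now suppose $D(L,M,a)\ne0$ with $a\ge0$. Choose $M$ minimal, and then $L-a$ minimal. We have $M>b$ and $L\ge0$. Apply (R) to $D$ at $(L+1,M,a+1)$. By minimality, four of its six terms vanish, leaving

$$
D(L+1,M,a+1)=q^{M-b}D(L,M,a)\ne0.
$$

The left side has weight $LM-ab+(M-b)$, while the right side has weight $LM-ab+2(M-b)$. This contradicts $M>b$. ∎

## 4. The second transformation follows from the first

The method is the familiar one of combinatorial reciprocity (compare [St]): evaluate a polynomial identity at a negative argument.

*Proof of (2).* Assume $a,b\ge0$. If $b>M$ or $a+b>L$, both sides vanish. Indeed, a nonzero term on the left needs $b\le i\le\min(M,L-a)$, and one on the right needs $a+b\le s\le\min(L,M+a)$. So, by the hypothesis, we may assume $a,b\le M$ and $a+b\le L$.

In (1), exchange $a$ and $b$, replace $M$ by any integer $N\ge L$, and replace $i$ by $L-i$:

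$$
\begin{aligned}
&\sum_{i=0}^Lq^{(L-i)^2/2}{N+i\brack L}\mathcal T(i,L-i,b,a)\\
&\qquad=q^{a^2/2}\sum\nolimits_{L,a+b}q^{n^2/2}{N\brack n}{N+a+r\brack r}{N-a+s\brack s}.
\end{aligned}\tag{8}
$$

For $x,k\ge0$ we have ${x\brack k}=(q^{x-k+1})_k/(q)_k$, a polynomial in $q^x$. Thus both sides of (8) are polynomials in $q^N$. They agree at infinitely many points, hence identically, and we may evaluate them at $q^N=q^{-M-1}$.

At the upper argument $k-1-x$, with $x\ge0$, the polynomial just described takes the value

$$
\frac{(q^{-x})_k}{(q)_k}=(-1)^kq^{k(k-1)/2-kx}{x\brack k}.
$$

Use this with $x=L+M-i$, $M+n$, $M-a$ and $M+a$, all of which are nonnegative. With $\rho=-q^{-M-1/2}$, the factors in (8) become

$$
\begin{aligned}
q^{(L-i)^2/2}{N+i\brack L}&\mapsto\rho^Lq^{i^2/2}{L+M-i\brack L},&
q^{n^2/2}{N\brack n}&\mapsto\rho^n{M+n\brack n},\\
{N+a+r\brack r}&\mapsto\rho^rq^{r^2/2+ar}{M-a\brack r},&
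{N-a+s\brack s}&\mapsto\rho^sq^{s^2/2-as}{M+a\brack s}.
\end{aligned}
$$

The powers of $\rho$ cancel because $n+r+s=L$. Since $s-r=a+b$, the remaining exponent on the right is

$$
\tfrac12(a^2+r^2+s^2)-a(s-r)=rs+\tfrac12(s-r-a)^2=rs+\tfrac12b^2.
$$

So the right side is $q^{b^2/2}\mathcal S(L,M,a+b,b)$. The left side is that of (2), because terms with $i>\min(L,M)$ vanish. This completes the proof of Theorem 1. ∎

## 5. Reduction of Theorem 2 to $e=0$

This section is independent of §§3–4.

Let $\mathcal C$ be the set of functions of $j\in\mathbb Z$ that are finite sums $\sum_{k\ge0}C_k{2k\brack k-j}$, where the $C_k\ge0$ are Laurent polynomials independent of $j$. Call a pair of integers $(a,c)$ with $a\ge1$ *good* if

$$
q^{cj^2}{2M\brack M-aj}\in\mathcal C\qquad\text{for every }M\ge0.
$$

In such an expansion, replace $j$ by $Kj$, multiply by $(-1)^jq^{Kj((\alpha+\beta)j+\alpha-\beta)/2}$, and sum over $j$. We obtain

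$$
G\Bigl(M,M;\frac{\alpha+cK}a,\frac{\beta+cK}a,aK\Bigr)=\sum_kC_k\,G(k,k;\alpha,\beta,K),\qquad C_k\ge0.\tag{9}
$$

The next lemma therefore reduces Theorem 2 to the case $e=0$.

**Lemma 4.** *The pairs $(2^e,\mu)$ of Theorem 2 are good.*

*Proof.* For $M\ge0$ and all integers $i,j$, we claim that

$$
q^{j^2}{2M\brack M-2j}=\sum_{i=0}^Mq^{i^2}{M\brack i+j}{M\brack i-j},\tag{10}
$$

$$
q^{j^2}{M\brack i+j}{M\brack i-j}=\sum_{k\ge0}q^{k^2}{M\brack 2k}{M-2k\brack i-k}{2k\brack k-j}.\tag{11}
$$

Formula (10) is (6) with $A=B=M$, $l=M-i-j$ and $m=i-j$.

Both sides of (11) vanish unless $0\le i+j\le M$. In that range, expand ${M\brack i-j}$ by (6) with $A=i+j$, $B=M-i-j$, $l=i-k$ and $m=k-j$. The exponent is $k^2-j^2$, and cancelling factorials gives

$$
{M\brack i+j}{i+j\brack i-k}{M-i-j\brack k-j}={M\brack 2k}{M-2k\brack i-k}{2k\brack k-j}.
$$

This proves (11).

Together, (10) and (11) give Warnaar's doubling formula

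$$
q^{2j^2}{2M\brack M-2j}=\sum_kC_k(q){2k\brack k-j},\qquad C_k\ge0.
$$

Replacing $q$ by $1/q$ and using (3) gives

$$
q^{j^2}{2M\brack M-2j}=\sum_kq^{M^2-k^2}C_k(1/q){2k\brack k-j}.
$$

So $(2,2)$ and $(2,1)$ are good.

If $(a,c)$ and $(a',c')$ are good, then so is $(aa',\,c+a^2c')$. To see this, replace $j$ by $aj$ in the expansion for $(a',c')$, multiply by $q^{cj^2}$, and use the expansion for $(a,c)$. Starting from the trivially good pair $(1,0)$ and applying $(2,c_0),\dots,(2,c_{e-1})$ in turn, we reach $(2^e,\mu)$. ∎

## 6. The three cases with $e=0$

### 6.1. Case (i)

We use recurrences, as in [A+], but do not need their partition interpretation.

Fix $K$ and omit it from the notation. For integers $N,M,\alpha,\beta$, put

$$
\gamma=K-\alpha-N+M,\qquad\delta=K-\beta+N-M.
$$

We show by induction on $N+M\ge0$ that $G(N,M;\alpha,\beta)\ge0$ whenever

$$
\alpha,\beta,\gamma,\delta\ge0,\qquad\alpha+\beta\ge1,\qquad\gamma+\delta\ge1.\tag{12}
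$$

For $N=M$, these are exactly the hypotheses of (i).

If $N+M=0$, a nonzero term needs $N=Kj$. Since $|2N|=|N-M|\le K$, this forces $j=0$. So $G$ is $0$ or $1$.

Let $N+M>0$. By (12), at least one of the following holds:

$$
\alpha,\delta\ge1;\qquad\beta,\gamma\ge1;\qquad\alpha=\gamma=0;\qquad\beta=\delta=0.
$$

The substitution $j\mapsto-j$ gives $G(N,M;\alpha,\beta)=G(M,N;\beta,\alpha)$. This symmetry exchanges $\alpha$ with $\beta$ and $\gamma$ with $\delta$, so it suffices to treat the first and third cases.

If $\alpha,\delta\ge1$, then (4) gives

$$
G(N,M;\alpha,\beta)=G(N-1,M;\alpha,\beta)+q^NG(N,M-1;\alpha-1,\beta+1).
$$

The two terms have parameters $(\alpha,\beta,\gamma+1,\delta-1)$ and $(\alpha-1,\beta+1,\gamma,\delta)$. Both satisfy (12), so induction applies.

If $\alpha=\gamma=0$, then $N-M=K$ and the exponent of $q$ is $K\beta j(j-1)/2$. The terms $j$ and $1-j$ cancel, so $G=0$. ∎

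### 6.2. Case (ii)

The idea of reducing to lattice walks in a strip is from [IKS].

Odd $K$ is covered by (i), and $M=0$ is trivial. So let $K$ be even and $M\ge1$. Define a linear functional $\lambda$ on Laurent polynomials in $z$ by $\lambda(z^{Kj})=(-1)^j$, and $\lambda(z^m)=0$ if $K\nmid m$. The polynomial in question is $\lambda$ applied to

$$
\begin{aligned}
\sum_mq^{m(m-1)/2}{2M\brack M-m}z^m&=(-z)_M(-q/z)_M\\
&=(1+q^M+z+q^Mz^{-1})\prod_{i=1}^{M-1}\bigl(1+q^{2i}+q^i(z+z^{-1})\bigr).
\end{aligned}
$$

The first equality is the expansion (5) of $(-zq^{-M})_{2M}$.

It suffices to show that $p_n(m)=\lambda\bigl(z^m(z+z^{-1})^n\bigr)$ is nonnegative for $|m|\le K/2$, since this range includes $m=0,\pm1$. We have $p_n(-m)=p_n(m)$ and $p_n(m+K)=-p_n(m)$, so $p_n(\pm K/2)=0$. For $|m|<K/2$,

$$
p_0(m)=\delta_{m,0},\qquad p_{n+1}(m)=p_n(m-1)+p_n(m+1).
$$

Induction on $n$ finishes the proof. ∎

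### 6.3. Case (iii)

As in [W1], we run Euclid's algorithm with the Burge transform. Tracking only membership in $\mathcal C$ removes the need for the explicit continued-fraction multisums used there.

**Lemma 5.** *If $0<b<a$ are coprime integers, then $(a,ab)$ is good.*

*Proof.* For coprime positive integers $u,v$ and integers $L,M$, put

$$
\begin{aligned}
H_{u,v}^{L,M}(j)&=q^{uvj^2}\,\mathcal T_0(2L,M,2uj,vj)\\
&=q^{uvj^2}{L+M+(v-u)j\brack L-uj}{L+M-(v-u)j\brack M-vj}.
\end{aligned}
$$

This vanishes unless $u|j|\le L$ and $v|j|\le M$. We show that $H_{u,v}^{L,M}\in\mathcal C$ by induction on $u+v$. We may assume $L,M\ge0$.

For $u=v=1$, this is (11) with $(M,i)$ replaced by $(L+M,M)$. Otherwise, the symmetry $H_{u,v}^{L,M}=H_{v,u}^{M,L}$ lets us assume $u>v$. Proposition 3 with $\varepsilon=0$, applied at $(2L,M,2(u-v)j,vj)$, then gives

$$
H_{u,v}^{L,M}=\sum_{i=0}^Mq^{i^2}{2L+M-i\brack 2L}H_{u-v,v}^{L-i,i}\in\mathcal C.
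$$

Finally, take $u=a-b$ and $v=b$. Then

$$
q^{abj^2}{2M\brack M-aj}=\sum_{i=0}^Mq^{i^2}H_{u,v}^{M-i,i}(j).
$$

Indeed, both sides vanish if $a|j|>M$. Otherwise this is (6) with $A=M+(v-u)j$, $B=M-(v-u)j$, $l=M-i-uj$ and $m=i-vj$. The right side lies in $\mathcal C$, as required. ∎

By case (i), $G(k,k;0,1,1)\ge0$ for all $k$. Applying (9) with the good pair $(a,ab)$ gives

$$
G(M,M;b,b+1/a,a)\ge0.
$$

This is case (iii) for $e=0$, and the proof of Theorem 2 is complete. ∎

**Remark.** Lemma 5 and (9) give more than Theorem 2. If $G(M,M;\alpha,\beta,K)\ge0$ for all $M$, then for all coprime $0<b<a$,

$$
G(M,M;\alpha/a+bK,\beta/a+bK,aK)\ge0.
$$

For example, applying $(a,b)=(3,1)$ twice to $(\alpha,\beta,K)=(0,1,1)$ gives $G(M,M;10/3,31/9,9)\ge0$, which is not a case of Theorem 2.
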